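\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\p}{\partial}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Acl}{\mathcal{A}_{\mathrm{cl}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Tri-Hamiltonian structures of the generalized Ablowitz--Ladik hierarchies and their three-parameter quantization}
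\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Zhao and Li showed by symbolic computation that the $(3,1)$-type generalized Ablowitz--Ladik (gAL) hierarchy has three compatible local Hamiltonian structures. We prove a quantum version of this statement for all types $(a,b)$ with $b\le a\le b+2$. We construct a flat three-parameter formal deformation of the algebra of fields to which the flows of the non-Abelian gAL hierarchy descend. The positive flows have commuting quantum Hamiltonians, local at each order. These satisfy a closed quantum Lenard relation governed by a M\"obius transformation of the spectral parameter. The first-order terms of the deformation form a local tri-Hamiltonian structure. For every other type we obtain a two-parameter quantization. The main tool is a Cramer rule for pencils of quantum matrices.
\end{abstract}

\noindent\textbf{MSC(2020)} 37K10, 53D55, 16T20, 81R12

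\tableofcontents

\section{Introduction}

The Ablowitz--Ladik (AL) lattice \cite{AL} is the standard integrable discretization of the nonlinear Schr\"odinger equation. In suitable variables its hierarchy is the relativistic Toda hierarchy. Like the Toda hierarchy, it has three compatible local Hamiltonian structures \cite{LLQZ,OFZR,Suris}. Takasaki \cite{Tak} generalized it in his work on topological strings, and Brini, Carlet, Romano and Rossi \cite{BCRR} placed it among the rational reductions of the 2D-Toda hierarchy. In the terminology of \cite{ZZL}, the $(a,b)$-type generalized Ablowitz--Ladik (gAL) hierarchy has the Lax operator $L=Y^{-1}X$, where
\begin{equation}\label{XY}
X=\Lambda+\alpha_1+\alpha_2\Lambda^{-1}+\dots+\alpha_a\Lambda^{1-a},\qquad
Y=1+\beta_1\Lambda^{-1}+\dots+\beta_b\Lambda^{-b}
\end{equation}
and $\Lambda$ is the shift. Type $(1,1)$ is the AL hierarchy, and type $(2,0)$ is the Toda hierarchy.

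One Hamiltonian structure of the rational reductions is given in \cite{BCRR}. Qu and Zhao \cite{QZ} found a second one for a family equivalent to the types $(1,n)$, and its central invariants are computed in \cite{LQW}. Zhang, Zhao and Li \cite{ZZL} found three compatible structures for type $(3,1)$ and checked the Jacobi identities by computer. They left the other types open, including the symmetric ones $a=b$, and they suspected that type $(2,1)$ has no local Hamiltonian structure.

A stronger property than compatibility is that the brackets can be quantized together. Mikhailov \cite{Mi} proposed to quantize a hierarchy by writing it on a free associative algebra and finding a \emph{quantization ideal}. This is an ideal that is stable under the flows and whose quotient has a basis of ordered monomials. Carpentier, Mikhailov and Wang \cite{CMW} found a two-parameter ideal for the whole Toda hierarchy, which quantizes its linear and quadratic brackets. They also gave quadratic ideals and the first few Hamiltonians for the AL, relativistic Toda and other lattices. We know of no earlier simultaneous quantization of all three brackets, even for the Toda lattice.

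We construct such a quantization for all types with $b\le a\le b+2$. Its parameters $\hbar_1,\hbar_2,\hbar_3$ are coordinates on the formal group of $SL_2$, and so they define a M\"obius transformation
\[
\gamma(z)=z+\hbar_1z^2+\hbar_2z+\hbar_3+O(\hbar^2).
\]
Theorem \ref{thm:algebra} gives a flat deformation $\cA$ of the algebra of fields. Theorem \ref{thm:main} shows that the positive non-Abelian flows $\p_k$ act on $\cA$, and that a generating series $H(z)$ of commuting Hamiltonians satisfies
\begin{equation}\label{intro}
[f,H(z)]=\sum_{k\ge1}\frac{\gamma(z)^k-\gamma(0)^k-z^k}{k}\,\p_kf,\qquad f\in\cA .
\end{equation}
Theorem \ref{thm:neg} treats the negative flows. For all other types, Theorems \ref{thm:algebra} and \ref{thm:main} hold with two parameters. At first order in $\hbar$ we obtain a local tri-Hamiltonian structure for every type $(b,b)$, $(b+1,b)$ and $(b+2,b)$. The tri-Hamiltonian property proved in \cite{ZZL} is the case $(3,1)$ of this first-order statement.

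Several ideas come from earlier work. Izosimov \cite{Iz} studied the quadratic bracket on pairs of difference operators modulo left and right multiplication by functions. A second parameter is obtained by shifting the spectral parameter in \cite{CMW,GR}. Commuting sums of quantum minors appear in \cite{DL}. The view of a B\"acklund transformation as conjugation by a commuting family of operators goes back to Pasquier and Gaudin \cite{PG}. What we add is an $SL_2$-covariant algebra of quantum pencils, its Cramer rule (Theorem \ref{thm:cramer}), and a reduction that works for the whole group.

Section 2 sets up the hierarchy with noncommuting fields. Section 3 constructs the quantization. Section 4 derives the classical limit and gives examples, and Section 5 lists what remains open.

\section{The $(a,b)$-type gAL hierarchy with noncommuting fields}

This section defines the flows and the series that will serve as Hamiltonians. Throughout, $a\ge1$, $b\ge0$, $a+b\ge2$ and $N=\max(a,b+1)$.

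\subsection{Lax representation}

Let $\fF$ be the free associative $\bbC$-algebra on the fields $\alpha_i(n)$ and $\beta_j(n)$, where $1\le i\le a$, $1\le j\le b$ and $n\in\bbZ$. Let $\Acl$ be its commutative quotient. We call $n$ the site of a field and write $f^{[n]}$ for the shift of $f$ by $n$ sites. We put $\alpha_i=\beta_j=0$ for $i>a$, $j>b$, and $\beta_0=1$.

An operator $A=\sum_kA_k\Lambda^k$ is identified with the matrix whose $(n,n+k)$ entry is $A_k(n)$. Its upper triangular part, diagonal included, is $A_+$. We put $A_-=A-A_+$ and $\Res A=A_0$. Expand $L=Y^{-1}X$ and $\widehat L=XY^{-1}$ in decreasing powers of $\Lambda$.

\begin{defn}
The positive flows of the $(a,b)$-type gAL hierarchy are the derivations $\p_k$, $k\ge1$, of $\fF$ given by
\begin{equation}\label{flows}
\p_kZ=(\widehat L^k)_+Z-Z(L^k)_+=Z(L^k)_--(\widehat L^k)_-Z,\qquad Z=X,Y.
\end{equation}
\end{defn}

The two expressions agree because $\widehat LZ=ZL$. The first creates no new low powers of $\Lambda$ and the second fixes the leading term, so the form \eqref{XY} is preserved.

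For $a\in\{b,b+2\}$ we also consider negative flows. Put $(X',Y')=(X,Y)$ if $a=b+2$, and $(X',Y')=(Y,X)$ if $a=b$. The lowest term of $Y'$ is $\zeta\Lambda^{2-N}$, where $\zeta=\beta_b$ or $\zeta=\alpha_a$ respectively. Adjoin the inverses of the $\zeta(n)$, and expand $\bar L=Y'^{-1}X'$ and $X'Y'^{-1}$ in increasing powers of $\Lambda$. Using these for $L$ and $\widehat L$ in \eqref{flows} defines $\bar\p_k$. For type $(3,1)$ with commuting fields, $\p_k$ and $\bar\p_k$ are the flows of \cite{ZZL}, up to a rescaling of the times.

All these flows commute. Indeed, two flows $\p Z=\widehat BZ-ZB$ and $\p'Z=\widehat B'Z-ZB'$ commute if $\p B'-\p'B=[B,B']$ and the same holds with hats. These Zakharov--Shabat equations follow from the Lax equations by the usual argument \cite{UT}, which does not use commutativity of the fields.

\begin{ex}\label{ex:first}
The first flow is
\begin{align*}
\p_1\alpha_i&=\alpha_{i+1}^{[1]}-\alpha_{i+1}+(\alpha_1-\beta_1^{[1]})\alpha_i-\alpha_i(\alpha_1-\beta_1)^{[1-i]},\\
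\p_1\beta_j&=\beta_{j+1}^{[1]}-\beta_{j+1}+(\alpha_1-\beta_1^{[1]})\beta_j-\beta_j(\alpha_1-\beta_1)^{[-j]}.
\end{align*}
\end{ex}

\subsection{Finite lattices and Hamiltonians}

For an interval $I=[m,n]$, let $X_I,Y_I$ be the $I\times I$ blocks of $X,Y$, and let $\fF_I$ be the algebra generated by their entries. Put $L_I=Y_I^{-1}X_I$ and $\widehat L_I=X_IY_I^{-1}$. Formula \eqref{flows} for these finite matrices defines commuting derivations $\p_k^I$ of $\fF_I$.

The matrix $L$ has only one diagonal above the main one. Hence row $i$ of $(L^k)_+$ involves only entries of $L$ with indices in $[i-k,i+k]$, and the same is true for $\widehat L$. Moreover $L_I$ agrees with $L$ outside its first column, and $\widehat L_I$ agrees with $\widehat L$ outside its last row. Therefore
\begin{equation}\label{bulk}
\p_k^If=\p_kf\quad\text{if the sites occurring in $f$ are far enough from the ends of $I$,}
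\end{equation}
where the required distance depends only on $k$ and $N$.

We need the usual solution of the flows by factorization.

\begin{lem}\label{lem:fact}
Let $\tau_k$ be scalar formal power series without constant term that tend to zero, and put $\varphi(\lambda)=\sum_k\tau_k\lambda^k$. There are unique unipotent lower triangular matrices $W,\widehat W$ such that $We^{\varphi(L_I)}$ and $\widehat We^{\varphi(\widehat L_I)}$ are upper triangular. They satisfy
\[
\exp\Big(\sum_k\tau_k\p^I_k\Big)Z=\widehat WZW^{-1},\qquad Z=X_I,Y_I .
\]
\end{lem}

\begin{proof}
The leading principal blocks of $e^{\varphi(L_I)}$ and $e^{\varphi(\widehat L_I)}$ are invertible. This gives existence and uniqueness over any coefficient algebra.

Replace $\varphi$ by $s\varphi$. Differentiating the upper triangular matrix $We^{s\varphi(L_I)}$ in $s$ shows that $\dot WW^{-1}+\varphi(WL_IW^{-1})$ is upper triangular. So $\dot WW^{-1}=-\varphi(WL_IW^{-1})_-$, and likewise for $\widehat W$. The pair $Z(s)=\widehat WZW^{-1}$ has Lax matrices $L(s)=WL_IW^{-1}$ and $\widehat L(s)=\widehat W\widehat L_I\widehat W^{-1}$. Hence
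\[
\dot Z=Z\,\varphi(L(s))_--\varphi(\widehat L(s))_-\,Z .
\]
The pair $\exp(s\sum_k\tau_k\p_k^I)Z$ solves the same equation with the same initial value, and power series solutions are unique.
\end{proof}

Define a noncommutative characteristic polynomial by $\Pi_\emptyset=1$ and
\begin{equation}\label{Pi}
\Pi_{[m,n]}(z)=\sum_{j=m}^nz^{n-j}(Y-zX)_{nj}\,\Pi_{[m,j-1]}(z).
\end{equation}
Its constant term is $1$. The Hamiltonians of the finite lattice are defined by
\begin{equation}\label{HI}
H^I(z)=\sum_{\ell\ge1}H^I_\ell z^\ell=-\log\Pi_I(z),\qquad H^I_\ell\in\fF_I.
\end{equation}
For commuting fields, \eqref{Pi} is the expansion of $\det(Y_I-zX_I)$ along the last row, so $H_\ell^I=\frac1\ell\tr L_I^\ell$.

\begin{lem}\label{lem:Pi}
Let the fields take values in any associative algebra, and let $I=[m,n]$.
\begin{enumerate}
\item[(i)] If $(Y_I-zX_I)\psi=(0,\dots,0,\theta)^{\mathrm T}$, then $z^{n-m}\theta=\Pi_I(z)\psi_m$.
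\item[(ii)] $\Pi_I(z)$ is unchanged under $Z\mapsto\widehat WZW^{-1}$, $Z=X_I,Y_I$, if $W$ and $\widehat W$ are unipotent lower triangular.
\end{enumerate}
\end{lem}

\begin{proof}
The superdiagonal entries of $Y_I-zX_I$ equal $-z$. By induction, the rows before the last give $z^{j-m}\psi_j=\Pi_{[m,j-1]}\psi_m$. The last row then gives (i).

For (ii), take $\psi_j=z^{n-j}\Pi_{[m,j-1]}$. Then $\psi_m=z^{n-m}$ and $\theta=\Pi_I$. The column $W\psi$ solves the transformed system with the same first entry and the same $\theta$, so (i) gives the claim.
\end{proof}

\section{A three-parameter quantization of the gAL hierarchy}

We first quantize the pencil spanned by $X$ and $Y$ without normalizing any coefficient. We then fix the gauge and identify the flows.

\subsection{Brief review of quantum matrices}

For $q\in\bbC^*$, the algebra $\cO_q$ of quantum matrices has generators $S_{ij}$ and, for $i<k$ and $j<l$, the relations
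\[
S_{ij}S_{il}=qS_{il}S_{ij},\quad S_{ij}S_{kj}=qS_{kj}S_{ij},\quad [S_{il},S_{kj}]=0,\quad [S_{ij},S_{kl}]=(q-q^{-1})S_{il}S_{kj}.
\]
Put $p=-q$. For index sets $E,F$ of equal size, the quantum minor is
\[
S_{E,F}=\sum_{\sigma}p^{\mathrm{inv}(\sigma)}\prod_{k\in E}S_{k\sigma(k)} .
\]
Here $\sigma$ runs over the bijections $E\to F$, and products are taken in increasing order of $k$. We write $E_{<i}$ for the number of elements of $E$ less than $i$, and $\Sigma E$ for the sum of the elements of $E$.

We use two standard facts; see \cite[Chapters 3 and 4]{PW}, up to the convention $q\leftrightarrow q^{-1}$. First, the lexicographically ordered monomials form a basis of $\cO_q$. Second, the Laplace expansions hold:
\begin{align}
\sum_{j\in F}p^{F_{<j}}S_{kj}S_{E,F\setminus j}&=p^{E_{<k}}S_{E\cup k,F}, &&|F|=|E|+1,\label{Lrow}\\
\sum_{i\in E}p^{-E_{<i}}S_{E\setminus i,F}S_{il}&=p^{-F_{<l}}S_{E,F\cup l}, &&|E|=|F|+1.\label{Lcol}
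\end{align}
The right-hand sides are read as zero if $k\in E$ or $l\in F$, respectively.

\subsection{Quantum pencils and their Cramer rule}

\begin{defn}
Let $R$ be a commutative $\bbC$-algebra, let $x,y$ be the standard basis of $R^2$, and let $g\in SL_2(R)$. The $R$-algebra $\cO(g)$ is generated by elements $D_{ij}(v)$ that depend linearly on $v\in R^2$. The relations are, for $i<k$, $j<l$ and all $u,v$,
\begin{align}
&[D_{ij}(u),D_{ij}(v)]=0,\qquad [D_{il}(u),D_{kj}(v)]=0,\label{R1}\\
&D_{ij}(u)D_{il}(v)=D_{il}(gv)D_{ij}(gu),\qquad D_{ij}(u)D_{kj}(v)=D_{kj}(gv)D_{ij}(gu),\label{R2}\\
&[D_{ij}(u),D_{kl}(v)]=D_{il}(gu)D_{kj}(gv)-D_{il}(g^{-1}u)D_{kj}(g^{-1}v).\label{R3}
\end{align}
\end{defn}

Since $\det g=1$, the tensor $gu\otimes gv-g^{-1}u\otimes g^{-1}v$ is symmetric. So the right side of \eqref{R3} is symmetric in $u$ and $v$. It follows that applying $g$ to the arguments in row $i$ alone defines an automorphism $\rho_i$ of $\cO(g)$, and doing so in column $j$ alone defines an automorphism $\kappa_j$. The relations are homogeneous for the degrees $r_i$ and $c_j$, which count the factors in row $i$ and in column $j$.

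Suppose that $R=\bbC$ and $gv_\pm=q^{\pm1/2}v_\pm$ for a basis $v_\pm$. Put $S=D(v_+)$ and $T=D(v_-)$. The relations then say exactly that $S$ is a $q$-quantum matrix, $T$ is a $q^{-1}$-quantum matrix, and their entries commute with each other. Thus
\begin{equation}\label{split}
\cO(g)\cong\cO_q\otimes\cO_{q^{-1}} .
\end{equation}

\begin{prop}\label{prop:PBW}
Order the generators $D_{ij}(x),D_{ij}(y)$ lexicographically in $(i,j)$, with $x$ before $y$. The ordered monomials form an $R$-basis of $\cO(g)$.
\end{prop}

\begin{proof}
The relations rewrite each descending pair of generators as a combination of pairs with a smaller first letter. They preserve all degrees, so the rewriting terminates and the ordered monomials span.

For independence it suffices, by base change, to take $R=\bbC[SL_2]$. By \eqref{split}, the ordered monomials are independent at every diagonalizable $g$. Such $g$ are dense, so the coefficients of any linear relation vanish.
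\end{proof}

Now let $D(v)$ be an $s\times s$ submatrix, with rows and columns renumbered $1,\dots,s$. Write $[P]=1$ if $P$ is true and $[P]=0$ otherwise. Define the matrix $C=C(v)$ by
\begin{equation}\label{C}
C_{ji}=(-1)^{i+j}\sum_\sigma\sgn(\sigma)\prod_{k\ne i}D_{k\sigma(k)}(g^{\nu_k}v),\qquad
\nu_k=\mathrm{inv}_k(\sigma)+k-[k<i]-\sigma(k)+[\sigma(k)<j].
\end{equation}
Here $\sigma$ runs over the bijections from the rows other than $i$ to the columns other than $j$, and $\mathrm{inv}_k(\sigma)$ counts the inversions that involve row $k$. For $g=1$ this is the adjugate of $D(v)$.

\begin{thm}[Cramer rule]\label{thm:cramer}
The matrices $CD(gv)$ and $D(gv)C$ are upper triangular. The matrices $CD(g^{-1}v)$ and $D(g^{-1}v)C$ are lower triangular. For all $u,w\in R^2$,
\begin{equation}\label{sym}
D(u)\,C\,D(w)=D(w)\,C\,D(u).
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop:PBW}, these are polynomial identities in $(g,v)$. So we may assume \eqref{split} with $v=v_++v_-$. Then $D(g^\nu v)=q^{\nu/2}S+q^{-\nu/2}T$.

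For $i\notin E$, let $E'$ be the complement of $E\cup i$. For $j\notin F$, let $F'$ be the complement of $F\cup j$. Put
\[
e(E,i)=\Sigma E+E'_{<i}=\Sigma E+i-1-E_{<i}.
\]
Expand \eqref{C}. Let $E$ be the set of rows in which $S$ is chosen, and let $F=\sigma(E)$. An inversion between two $S$-rows contributes $q$, one between two $T$-rows contributes $q^{-1}$, and a mixed one contributes $1$. So the sum over $\sigma$ with $E,F$ fixed gives $S_{E,F}T_{E',F'}$ times two shuffle signs. Together with $(-1)^{i+j}$, these signs give $(-1)^{e(E,i)-e(F,j)}$. The terms $k-[k<i]$ contribute $q^{e(E,i)}$ times a constant depending only on $s$ and $q$. The column terms contribute $q^{-e(F,j)}$ times the inverse constant. Hence
\[
C_{ji}=\sum_{E\not\ni i,\ F\not\ni j}p^{e(E,i)-e(F,j)}S_{E,F}T_{E',F'} .
\]
In this and the following sums, the sizes of the sets are such that all minors are square.

Apply \eqref{Lcol} and \eqref{Lrow}, with $p^{-1}$ in place of $p$ for $T$. Use the second expression for $e$ when multiplying by $S$, and the first when multiplying by $T$. This gives
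\begin{align*}
(CS)_{jl}&=\sum_{E;\ j,l\notin F}p^{\Sigma E-1-e(F,j)-F_{<l}}\,S_{E,F\cup l}\,T_{E^c,F'},\\
(CT)_{jl}&=\sum_{E;\ j\notin F,\ l\notin F'}p^{\Sigma E-e(F,j)+F'_{<l}}\,S_{E,F}\,T_{E^c,F'\cup l},\\
(SC)_{ki}&=\sum_{F;\ i,k\notin E}p^{-\Sigma F+1+e(E,i)+E_{<k}}\,S_{E\cup k,F}\,T_{E',F^c},\\
(TC)_{ki}&=\sum_{F;\ i\notin E,\ k\notin E'}p^{-\Sigma F+e(E,i)-E'_{<k}}\,S_{E,F}\,T_{E'\cup k,F^c}.
\end{align*}

Let $l\ne j$. In the second sum $l\in F$, so we replace $F$ by $F\cup l$ with $j,l\notin F$. The same products of minors now occur as in the first sum. We have
\[
e(F\cup l,j)=e(F,j)+l-[l<j],\qquad F'_{<l}=l-1-F_{<l}-[j<l].
\]
So each exponent in the second sum exceeds the corresponding one in the first by $\sgn(j-l)$. The last two sums are compared in the same way. For $j\ne l$ and $k\neq i$ we get
\[
(CT)_{jl}=-q^{\sgn(j-l)}(CS)_{jl},\qquad (TC)_{ki}=-q^{\sgn(k-i)}(SC)_{ki}.
\]
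These are the four triangularity statements.

Finally, multiply the third sum on the right by $T_{il}$ and sum over $i$, using \eqref{Lcol}. Multiply the first sum on the left by $T_{kj}$ and sum over $j$, using \eqref{Lrow}. Both computations give the same result:
\[
(SCT)_{kl}=\sum_{E\not\ni k,\ F\not\ni l}p^{\Sigma E-\Sigma F+E_{<k}-F_{<l}}\,S_{E\cup k,F\cup l}\,T_{E^c,F^c}=(TCS)_{kl}.
\]
This implies \eqref{sym} by bilinearity.
\end{proof}

\subsection{Construction of the quantum algebra}

From now on $R=\bbC[[\hbar_1,\hbar_2,\hbar_3]]$, with maximal ideal $\fm$. All three parameters are present if $b\le a\le b+2$. For the other types we omit one of them:
\begin{equation}\label{conv}
\hbar_3=0\ \text{ if } a>b+2,\qquad \hbar_1=0\ \text{ if } a<b.
\end{equation}
Put $g=e^{\xi/2}$, where
\[
\xi x=\tfrac12\hbar_2x+\hbar_1y,\qquad \xi y=-\hbar_3x-\tfrac12\hbar_2y.
\]
Define $\gamma(z),\chi(z)\in R[[z]]$ by
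\begin{equation}\label{gamma}
g^2(y-zx)=\chi(z)\big(y-\gamma(z)x\big).
\end{equation}
Then $\gamma(z)\equiv z+\hbar_1z^2+\hbar_2z+\hbar_3$ modulo $\fm^2$. Order the fields first by site, and within a site as $\alpha_1,\dots,\alpha_a,\beta_1,\dots,\beta_b$.

\begin{thm}\label{thm:algebra}
There is a closed, shift-invariant, two-sided ideal $\cI\subset\fF[[\hbar]]$ whose quotient $\cA=\fF[[\hbar]]/\cI$ has the following properties.
\begin{enumerate}
\item[(i)] The ordered monomials in the fields form a topological $R$-basis of $\cA$, and $\cA/\fm\cA=\Acl$.
\item[(ii)] Fields whose sites differ by more than $(r+1)N$ commute modulo $\fm^r$. There is also a shift-covariant system of generators of $\cA$, congruent to the fields modulo $\fm$, which commute exactly when their sites differ by at least $2N$.
\end{enumerate}
\end{thm}

\begin{proof}
We work over $R/\fm^r$. All the constructions are compatible as $r$ varies, and $\cA$ will be the inverse limit.

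\emph{Step 1: band matrices.} In $\cO(g)$, with indices in $\bbZ$, set $D_{ij}=0$ unless $-1\le i-j\le N-1$. If $D_{ij}$ or $D_{kl}$ in \eqref{R3} lies above this band, then so does $D_{il}$. If one of them lies below it, then so does $D_{kj}$. Thus reordering a word with a letter outside the band produces only such words. The ordered monomials in the remaining letters therefore form a basis of the quotient.

This quotient is commutative modulo $\fm$, so $(\ad f)^r=0$ for every element $f$. Hence the elements $D_{nn}(y)$ and $D_{n,n+1}(x)$ generate an Ore set. Let $\cO$ be the localization. It is graded by the $r_i$ and $c_j$, and the $\rho_i$ and $\kappa_j$ extend to it. It is flat, and hence free, over the Artinian ring $R/\fm^r$. The same holds for its part $\cO^0$ of degree zero.

Call an element \emph{supported} in a set of sites if it can be written using only generators, and their inverses, from those rows. By \eqref{R3}, two elements commute if their supports are more than $N$ apart.

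\emph{Step 2: gauge fixing.} Put $e_n=D_{nn}(y)^{-1}D_{n,n+1}(x)$. For a base point $o\in\bbZ$ define
\[
k_o=1,\qquad k_{n+1}=e_n^{-1}k_n,\qquad h_n=k_n^{-1}D_{nn}(y)^{-1},\qquad U^{(o)}_{ij}(v)=h_iD_{ij}(v)k_j .
\]
The $U^{(o)}_{ij}(v)$ have degree zero, and
\[
U^{(o)}_{nn}(y)=U^{(o)}_{n,n+1}(x)=1,\qquad U^{(o-1)}_{ij}=e_{o-1}U^{(o)}_{ij}e_{o-1}^{-1}.
\]
The element $U^{(i)}_{ij}(v)$ is supported in $[i-N+1,i]$. For $j\le i$ it equals
\begin{equation}\label{local}
U^{(i)}_{ij}(v)=D_{ii}(y)^{-1}D_{ij}(v)\,e_je_{j+1}\cdots e_{i-1}.
\end{equation}

For $o\le i$ we have $U_{ij}^{(o)}=\Ad(e_o\cdots e_{i-1})U_{ij}^{(i)}$. The operator $\Ad e_n-1$ raises the $\fm$-adic order, adds at most the site $n$ to a support, and kills elements supported more than $N$ away from $n$. Expand $\Ad(e_o\cdots e_{i-1})$ in these operators. Only products of fewer than $r$ of them survive, so a support spreads by at most $(r-1)N$ sites. Thus the conjugate of any fixed element is independent of $o$ for $o\ll0$.

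Let $U_{ij}(v)$ be the stable value of $U_{ij}^{(o)}(v)$. It is supported in $[i-rN,i]$, and the shift of $\cO$ takes $U_{ij}$ to $U_{i+1,j+1}$. Any finitely many $U_{ij}$ equal $h_iD_{ij}k_j$ for a common base point.

The degrees of the inverted generators are linearly independent. So $\cO^0/\fm\cO^0$ is the polynomial ring in the $U_{ij}(x)$ and $U_{ij}(y)$ in the band, other than those equal to $1$. Since $\cO^0$ is free and $\fm$ is nilpotent, the ordered monomials in these elements form a basis of $\cO^0$.

\emph{Step 3: constraints.} The \emph{constraints} are the following entries in the band:
\[
U_{ij}(y)\ \text{ with } i-j=-1\text{ or } i-j>b,\qquad U_{ij}(x)\ \text{ with } i-j\ge a.
\]
Let $\cJ\subset\cO^0$ be the two-sided ideal they generate. We claim that
\begin{equation}\label{normal}
[c,\cO^0]\subset\fm\cJ\quad\text{for every constraint } c.
\end{equation}

The constraints \emph{of the first kind} are the $U_{n,n+1}(y)$ and, if $a\in\{b,b+2\}$, those on the lowest diagonal $j=n+1-N$. For homogeneous $f\in\cO$ and this $j$ we have
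\begin{equation}\label{edge}
\begin{aligned}
D_{n,n+1}(v)\,f&=(\kappa_{n+1}\rho_n^{-1}f)\,D_{n,n+1}\big(g^{c_{n+1}(f)-r_n(f)}v\big),\\
D_{nj}(v)\,f&=(\rho_n\kappa_j^{-1}f)\,D_{nj}\big(g^{r_n(f)-c_j(f)}v\big).
\end{aligned}
\end{equation}
For a generator $f$ these are the defining relations, because the right side of \eqref{R3} then contains an entry outside the band. The identities are preserved under products and inverses. Hence a constraint $c$ of the first kind in position $(i,j)$ satisfies
\begin{equation}\label{first}
cf=\phi_c(f)\,c\quad\text{whenever } r_i(f)=c_j(f).
\end{equation}
Here $\phi_c$ is the automorphism in \eqref{edge} composed with $\Ad h_i$ on the left and $\Ad k_j$ on the right. It preserves degrees and is the identity modulo $\fm$. This proves \eqref{normal} for the first kind.

The remaining constraints, \emph{of the second kind}, occur only when $a>b+2$ or $a<b$. They are the $U_{ij}(w)$ with $i-j\ge d$, where $(w,d)=(y,b+1)$ or $(x,a)$ respectively. By \eqref{conv}, $w$ is an eigenvector of $g$. Let $\cK$ be the two-sided ideal of $\cO$ generated by the corresponding $D_{ij}(w)$. The commutator of such a $D_{ij}(w)$ with any generator lies in $\fm\cK$. For \eqref{R1} and \eqref{R2} this is immediate. In \eqref{R3}, use the symmetry in $u,v$ to place $w$ in the factor $D_{kj}$, which lies on a lower diagonal than $D_{ij}$ and $D_{kl}$. The Leibniz rule now gives $[\cK,\cO]\subset\fm\cK$. Since $\fm$ is nilpotent, the constraints of the second kind generate $\cK$ as a left ideal. Taking degree zero proves \eqref{normal} for them.

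By \eqref{normal}, a constraint can be moved to any position in a product, modulo $\fm\cJ$. So the ordered monomials containing a constraint span $\cJ$ modulo $\fm\cJ$, and therefore span $\cJ$. The other ordered monomials form a basis of $\cO^0/\cJ$.

In $\cO^0/\cJ$ the matrices $U(x)$ and $U(y)$ have the form \eqref{XY}. Let $\cA$ be the inverse limit of these quotients, and let $\cI$ be the kernel of the map $\fF[[\hbar]]\to\cA$ given by $X\mapsto U(x)$, $Y\mapsto U(y)$. This proves (i). The bounds on supports give (ii), with the elements \eqref{local} as the second system of generators.
\end{proof}

\subsection{The quantum flows and their Hamiltonians}

Put
\[
\nabla(z)=\sum_{k\ge1}\frac{\gamma(z)^k-z^k}{k}\,\p_k ,
\]
and define $\nabla^I(z)$ in the same way from the $\p_k^I$. These series converge because $\gamma(z)\in(\fm,z)$.

Work again modulo $\fm^r$, and fix $I=[m,n]$. Let $\delta$ be the degree of $\prod_{i\in I}D_{ii}(y)$. Consider the subalgebra of $\cO$ spanned by the elements whose degree is an integer multiple of $\delta$. Take its left ideal generated by all constraints of the second kind and by the constraints of the first kind that lie in $I\times I$. This ideal is two-sided, by \eqref{first} and the description of $\cK$. Let $\cB$ be the quotient. Its part $\cB^0$ of degree zero maps onto $\cA/\fm^r\cA$. Substituting the entries of $U$ gives a homomorphism $\pi_I\colon\fF_I\to\cB^0$, which we extend linearly over $R[[z]]$.

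The next proposition is the key step. It says that a finite shift of the times is an inner automorphism of $\cB[[z]]$.

\begin{prop}\label{prop:key}
There is a unit $\Theta(z)\in\cB[[z]]$ such that
\begin{align}
\Theta(z)^{-1}\pi_I(f)\,\Theta(z)&=\pi_I\big(e^{-\nabla^I(z)}f\big),\qquad f\in\fF_I,\label{miwa}\\
\Theta(z)&=\pi_I\big(\Pi_I(z)\big)\,\Theta(0).\label{theta}
\end{align}
\end{prop}

\begin{proof}
All matrices below are $I\times I$ blocks, and we omit $\pi_I$. Write $U=hDk$ with diagonal matrices $h$ and $k$. Put $u=y-zx$ and $\widetilde C=k^{-1}C(gu)h^{-1}$. The entries of $\widetilde C$ have degree $\delta$, so they define elements of $\cB[z]$. By Theorem \ref{thm:cramer},
\[
M_-=\widetilde CU(u),\qquad \widehat M_-=U(u)\widetilde C
\]
are lower triangular, while
\[
M_+=\widetilde CU(g^2u),\qquad \widehat M_+=U(g^2u)\widetilde C
\]
are upper triangular. By \eqref{sym},
\begin{equation}\label{inter}
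\widehat M_-Z=ZM_-\quad\text{for } Z=X_I,Y_I,\qquad \widehat M_+U(u)=\widehat M_-U(g^2u).
\end{equation}

Let $\mu_i$ and $\hat\mu_i$ be the diagonal entries of $M_-$ and $\widehat M_-$. The $(i,i)$ entry of \eqref{inter} for $Y_I$ gives $\hat\mu_i=\mu_i$. The $(i,i+1)$ entry for $X_I$ gives $\hat\mu_i=\mu_{i+1}$. Let $\Theta(z)$ be the common value. Modulo $\fm$ it equals $\det D(u)$. Modulo $(\fm,z)$ it equals $\prod_{i\in I}D_{ii}(y)$, so it is a unit.

The matrices $W=\Theta^{-1}M_-$ and $\widehat W=\Theta^{-1}\widehat M_-$ are unipotent lower triangular, and \eqref{inter} gives
\begin{equation}\label{dress}
\Theta(z)^{-1}Z\,\Theta(z)=\widehat WZW^{-1},\qquad Z=X_I,Y_I.
\end{equation}
Put $\varphi(\lambda)=\sum_k(z^k-\gamma(z)^k)\lambda^k/k$, so that $e^{\varphi(\lambda)}=(1-\gamma(z)\lambda)/(1-z\lambda)$. By \eqref{gamma} and \eqref{inter},
\begin{align*}
M_+&=M_-U(u)^{-1}U(g^2u)=\chi(z)M_-e^{\varphi(L_I)},\\
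\widehat M_+&=\widehat M_-U(g^2u)U(u)^{-1}=\chi(z)\widehat M_-e^{\varphi(\widehat L_I)}.
\end{align*}
So $W$ and $\widehat W$ are the images of the unique factors in Lemma \ref{lem:fact}. Then \eqref{dress} is \eqref{miwa} for the generators of $\fF_I$. Both sides of \eqref{miwa} are homomorphisms in $f$, so it holds for all $f$.

The last column of $\widehat M_-=(Y_I-zX_I)\widetilde C$ is $(0,\dots,0,\Theta)^{\mathrm T}$. Lemma \ref{lem:Pi}(i) gives
\[
z^{n-m}\Theta(z)=\Pi_I(z)\,\widetilde C_{mn}.
\]
Since $\Pi_I(z)$ is invertible, $z^{n-m}$ divides $\widetilde C_{mn}$. By \eqref{C}, $\widetilde C_{mn}$ is a polynomial in $z$ of degree at most $n-m$. So $\Pi_I(z)^{-1}\Theta(z)$ does not depend on $z$, which is \eqref{theta}.
\end{proof}

\begin{thm}\label{thm:main}
For every type $(a,b)$ the following hold.
\begin{enumerate}
\item[(i)] $\p_k\cI\subset\cI$ for all $k\ge1$. Thus the $\p_k$ are commuting derivations of $\cA$.
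\item[(ii)] For each interval $I$, the Hamiltonians $H^I_\ell$, $\ell\ge1$, commute in $\cA$.
\item[(iii)] The density $\mathfrak h(z)=\lim_{m\to-\infty}\big(H^{[m,0]}(z)-H^{[m,-1]}(z)\big)$ exists in $\cA[[z]]$. The formal sum $H(z)=\sum_{\ell\geq1}H_\ell z^\ell=\sum_{n\in\bbZ}\mathfrak h(z)^{[n]}$ satisfies
\begin{equation}\label{lenard}
[f,H(z)]=\lim_{I\to\bbZ}\,[f,H^I(z)]=\big(\nabla(z)-\nabla(0)\big)f,\qquad f\in\cA.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $f\in\cI$, and let $f_k$ be the class of $\p_kf$ in $\cA$. Work modulo $\fm^r$ and $z^r$. The image of $f$ in $\cO^0$ lies in the ideal generated by finitely many constraints, so $\pi_I(f)=0$ for large $I$. By \eqref{miwa}, the unipotent operator $e^{-\nabla^I(z)}$ preserves the kernel of $\pi_I$, and so does its logarithm. Only finitely many $k$ contribute to $\nabla^I(z)$, so \eqref{bulk} gives $\nabla^I(z)f=\nabla(z)f$ for large $I$. Since $r$ is arbitrary,
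\[
\sum_k\frac{\gamma(z)^k-z^k}{k}f_k=0\quad\text{in }\cA[[z]].
\]
Suppose that all $f_k$ lie in $\fm^d\cA$, and let $\bar f_k\in\Acl[\hbar]$ be their terms of degree $d$ in $\hbar$. By Theorem \ref{thm:algebra}(i), the terms of degree $d+1$ give
\[
(\hbar_1z^2+\hbar_2z+\hbar_3)\sum_kz^{k-1}\bar f_k=0
\]
in the domain $\Acl[\hbar][[z]]$. So all $\bar f_k$ vanish. By induction on $d$, all $f_k$ vanish.

(ii) Let $w$ be a second formal variable. By \eqref{dress} and Lemma \ref{lem:Pi}(ii), $\Theta(w)$ commutes with $\Pi_I(z)$ in $\cB[[z,w]]$. In particular $\Theta(0)$ does. By \eqref{theta}, $\Pi_I(w)=\Theta(w)\Theta(0)^{-1}$ commutes with $\Pi_I(z)$. Now pass to $\cA$ and take logarithms.

(iii) By \eqref{theta}, $e^{H^I(z)}=\Theta(0)\Theta(z)^{-1}$. By \eqref{miwa}, conjugation by this element acts on $\pi_I(\fF_I)$ as $e^{\nabla^I(0)-\nabla^I(z)}$. Taking logarithms gives, in $\cA[[z]]$,
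\begin{equation}\label{finite}
[f,H^I(z)]=\big(\nabla^I(z)-\nabla^I(0)\big)f,\qquad f\in\fF_I.
\end{equation}
With \eqref{bulk}, this proves the second equality in \eqref{lenard}.

It remains to construct the density. Put $P_j=\Pi_{[m,j]}\Pi_{[m,j-1]}^{-1}$, so that $\Pi_I=P_n\cdots P_m$. The recursion \eqref{Pi} becomes
\[
P_j=\sum_{i=m}^jz^{j-i}(Y-zX)_{ji}\,P_i^{-1}P_{i+1}^{-1}\cdots P_{j-1}^{-1}.
\]
By induction, the coefficient of $z^k$ in $P_j$ involves only sites in $[j-k,j]$, and it is independent of $m$ when $m\le j-k$.

The Baker--Campbell--Hausdorff formula writes $H^I(z)$ as a series of Lie monomials in the $\log P_j$. The part that involves exactly a given set of indices is a universal expression, depending only on the size of that set. Work modulo $\fm^r$ and $z^r$. Only monomials of length less than $r$ survive. By Theorem \ref{thm:algebra}(ii), $P_i$ and $P_j$ commute when $|i-j|$ is large. A Lie monomial that involves two mutually commuting families vanishes, so only index sets of bounded diameter contribute.

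The difference $H^{[m,j]}-H^{[m,j-1]}$ collects the sets with largest element $j$. Hence there is a number $d=d(r)$ such that this difference involves only sites in $[j-d,j]$ and is independent of $m\le j-d$. So $\mathfrak h(z)$ exists, and $H^I(z)$ differs from $\sum_{j\in I}\mathfrak h(z)^{[j]}$ only by terms near the left end of $I$. For large $I$ these terms commute with $f$, and so do the $\mathfrak h(z)^{[j]}$ with $j\notin I$. This gives the first equality in \eqref{lenard}.
\end{proof}

We now turn to the negative flows. Put $(x',y')=(x,y)$ if $a=b+2$, and $(x',y')=(y,x)$ if $a=b$. Define $\bar\gamma(z)$ by \eqref{gamma} with $(x',y')$ in place of $(x,y)$, and define $\bar\nabla(z)$ from $\bar\gamma$ and the $\bar\p_k$. Let $\cA'$ be the completed Ore localization of $\cA$ at the $\zeta(n)$. It is a flat deformation of the corresponding localization of $\Acl$. Let $\bar L_I$ be the matrix $Y'^{-1}X'$ formed from the blocks with rows $I$ and columns $J=I-(N-2)$.

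\begin{thm}\label{thm:neg}
Let $a\in\{b,b+2\}$. The flows $\bar\p_k$ descend to $\cA'$, where they commute with each other and with the $\p_k$. There are series $\bar H^I(z)\in z\cA'[[z]]$, congruent to $-\log\det(1-z\bar L_I)$ modulo $\fm$, such that
\[
\lim_{I\to\bbZ}\,[f,\bar H^I(z)]=\big(\bar\nabla(z)-\bar\nabla(0)\big)f,\qquad f\in\cA'.
\]
\end{thm}

\begin{proof}
Invert the $D_{n,n+2-N}(y')$ in $\cO$ as well. On the block $I\times J$, the matrix $Y'$ is upper triangular with invertible diagonal. So this block carries finite flows $\bar\p_k^I$. The matrix $\bar L$ has only one diagonal below the main one, so \eqref{bulk} holds for these flows by the same argument, applied to $(\bar L^k)_-$. Lemma \ref{lem:fact} holds with the same proof.

Repeat the construction of $\cB$ and of the matrices $M_\pm,\widehat M_\pm$ for this block, with $u=y'-zx'$. The diagonal parts $\mu,\hat\mu$ of $M_-,\widehat M_-$ are congruent to $\det D(u)$ modulo $\fm$, so they are invertible. The entries $(i,i)$ and $(i,i+1)$ of \eqref{inter} show that $\mu_i$ and $\hat\mu_i$ have a common value $\Theta(z)$ for $i\in I\cap J$. Lemma \ref{lem:fact}, with $W=\mu^{-1}M_-$ and $\widehat W=\hat\mu^{-1}\widehat M_-$, gives
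\[
e^{-\bar\nabla^I(z)}Z=\hat\mu^{-1}Z\mu
\]
in $\cB[[z]]$, for the blocks $Z$ of $X$ and $Y$. So \eqref{miwa} holds for the entries with both indices in $I\cap J$.

Modulo $\fm^r$ and $z^r$, the operator $\bar\nabla(z)$ is nilpotent and spreads the sites of an element by a bounded distance. Hence \eqref{miwa} can be iterated on any $f$ whose sites are far enough from the ends of $I$. Put $\bar H^I(z)=-\log\big(\Theta(z)\Theta(0)^{-1}\big)$. The proofs of Theorem \ref{thm:main}(i) and of \eqref{finite} now apply to such $f$.

By Step 2, $\bar H^I(z)$ is independent of the base point once that is far enough to the left. So its images for different $r$ define an element of $\cA'[[z]]$. Its value modulo $\fm$ follows from $\Theta(z)\equiv\det D(u)$. The flows commute already on the free algebra.
\end{proof}

\section{The classical limit of the quantum gAL hierarchy}

We now read off the terms of first order in $\hbar$.

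\subsection{The tri-Hamiltonian structure}

By Theorem \ref{thm:algebra}(i), the formula
\[
[f,f']\equiv\sum_s\hbar_s\{f,f'\}_s\pmod{\fm^2}
\]
defines brackets on $\Acl$. The index $s$ runs over $1,2,3$ if $b\le a\le b+2$, over $1,2$ if $a>b+2$, and over $2,3$ if $a<b$.

These brackets are explicit. Write $\{\,,\}=\sum_s\hbar_s\{\,,\}_s$. To first order, \eqref{R1}--\eqref{R3} read
\begin{equation}\label{PB}
\{D_{ij}(u),D_{kl}(v)\}=\frac{\sgn(k-i)+\sgn(l-j)}2\Big(D_{il}(\xi u)D_{kj}(v)+D_{il}(u)D_{kj}(\xi v)\Big)
\end{equation}
for all $i,j,k,l$. One applies \eqref{PB} to the monomials \eqref{local} by the Leibniz rule, and then sets $D(x)=X$ and $D(y)=Y$.

For instance, the differential of $\alpha_1(n)$ at such a point is $dD_{nn}(x-\alpha_1(n)y)$. This gives, for every type,
\begin{equation}\label{P11}
\{\alpha_1,\alpha_1^{[1]}\}=\hbar_1\beta_1^{[1]}+\hbar_2\alpha_2^{[1]}+\hbar_3\Big((\alpha_1+\alpha_1^{[1]})\alpha_2^{[1]}-\alpha_1\alpha_1^{[1]}\beta_1^{[1]}\Big).
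\end{equation}

Put $\mathcal H_\ell=\frac1\ell\sum_n(\Res L^\ell)(n)$ and $\bar{\mathcal H}_\ell=\frac1\ell\sum_n(\Res\bar L^\ell)(n)$, and set $\p_0=\bar\p_0=0$.

\begin{thm}\label{thm:classical}
The brackets $\{\,,\}_s$ are linearly independent, compatible, local Poisson brackets with polynomial coefficients. For $\ell\ge1$ they satisfy
\[
\{f,\mathcal H_\ell\}_s=\p_{\ell+s-2}f .
\]
Moreover $\{f,\bar{\mathcal H}_\ell\}_s=\bar\p_{\ell+s-2}f$ if $a=b+2$, and $\{f,\bar{\mathcal H}_\ell\}_s=-\bar\p_{\ell+2-s}f$ if $a=b$. Thus the $(a,b)$-type gAL hierarchy is tri-Hamiltonian for $b\le a\le b+2$, and bi-Hamiltonian for all other types.
\end{thm}

\begin{proof}
The Jacobi identity for commutators, taken modulo $\fm^3$, says that every linear combination of the brackets is Poisson. Locality, polynomiality and shift invariance follow from Theorem \ref{thm:algebra}.

Modulo $\fm$ we have $H^I_\ell=\frac1\ell\tr L_I^\ell$. Away from the ends of $I$, this has the same gradient as $\mathcal H_\ell$. Modulo $\fm^2$, the coefficient of $z^\ell$ in $\nabla(z)-\nabla(0)$ is $\hbar_1\p_{\ell-1}+\hbar_2\p_\ell+\hbar_3\p_{\ell+1}$. So \eqref{lenard} gives the first formula. The other two follow in the same way from Theorem \ref{thm:neg}. Here $\bar\gamma=\gamma$ if $a=b+2$, and $\bar\gamma(z)\equiv z-\hbar_1-\hbar_2z-\hbar_3z^2$ modulo $\fm^2$ if $a=b$.

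Suppose that $\sum_st_s\{\,,\}_s=0$ with $t_s\in\bbC$. The cubic term in \eqref{P11} is nonzero, so $t_3=0$. Applying the relation to $\mathcal H_1$ and then to $\mathcal H_2$ gives $t_2\p_1=0$ and $t_1\p_1=0$. By Example \ref{ex:first}, $\p_1\ne0$ on $\Acl$.
\end{proof}

\subsection{Examples}

\begin{ex}
For type $(3,1)$, Theorem \ref{thm:classical} proves the tri-Hamiltonian property of \cite{ZZL} without computer algebra. With $(\alpha_1,\alpha_2,\beta_1)=(u_1,u_2,w)$, the three terms of \eqref{P11} are the coefficients of $\Lambda$ in the entries $\mathcal P_1^{11},\mathcal P_2^{11},\mathcal P_3^{11}$ of that paper.

Type $(2,1)$ also has three local Hamiltonian structures, contrary to the expectation in \cite[Section 5]{ZZL}. They are degenerate: for $a=b+1$, the second identity in \eqref{edge} shows that $\alpha_a(n)/\beta_b(n)$ is a Casimir of all three, for every $n$.
\end{ex}

\begin{ex}
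Let $\hbar_3=0$. Then $\gamma(z)=\omega z/(1-\eta z)$, where $\omega=e^{\hbar_2}$ and $\eta\equiv\hbar_1$ modulo $\fm^2$. Relation \eqref{lenard} becomes
\[
[f,H_\ell]=\frac{\omega^\ell-1}{\ell}\,\p_\ell f+\frac1\ell\sum_{k=1}^{\ell-1}\binom{\ell}{k}\omega^k\eta^{\ell-k}\,\p_kf .
\]
For the Toda hierarchy and $\ell\le3$, this agrees with formula (30) of \cite{CMW}.
\end{ex}

\begin{ex}
Let $\hbar_1=\hbar_2=0$, so that only the third bracket is quantized. Then $\gamma(z)=z+\hbar_3$, and
\[
[f,H_\ell]=\sum_{k>\ell}\frac1k\binom k\ell\hbar_3^{\,k-\ell}\,\p_kf .
\]
Each Hamiltonian now generates an infinite combination of flows.

For the Toda hierarchy, apply \eqref{finite} with $I=\{0,1\}$. Here $H_1^I=\alpha_1(0)+\alpha_1(1)$ and $\p_k^I\alpha_1(0)=(L_I^k)_{10}$. We get the commutation relation
\[
[\alpha_1(0),\alpha_1(1)]=\sum_{k\ge2}\hbar_3^{\,k-1}(L_I^k)_{10},\qquad
L_I=\begin{pmatrix}\alpha_1(0)&1\\ \alpha_2(1)&\alpha_1(1)\end{pmatrix}.
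\]
Its leading term is $\hbar_3\big(\alpha_2(1)\alpha_1(0)+\alpha_1(1)\alpha_2(1)\big)$, which is the cubic Toda bracket. This relation lies outside the class of quadratic ideals considered in \cite{CMW}.
\end{ex}

\section{Conclusion}

For $b\le a\le b+2$, the three Hamiltonian structures of the gAL hierarchy are the tangent directions of one flat family of associative algebras over the formal group of $SL_2$. The same non-Abelian flows act on the whole family, and the three classical recursion relations are the first-order terms of the single identity \eqref{intro}. For the other types the construction works over a Borel subgroup.

The reduction is formal in $\hbar$, although Proposition \ref{prop:PBW} and Theorem \ref{thm:cramer} hold for every $g\in SL_2(\bbC)$. It would be useful to carry it out for numerical $g$ and to construct representations. For the negative flows we have proved stability of the ideal and the quantum Lenard relation, but we have not constructed densities for the $\bar H^I(z)$ or shown that these series commute. We have also not studied the central invariants and Frobenius manifolds, which \cite{ZZL} treats for type $(3,1)$.

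\end{document}
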